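# Singular integrals with rough radial factors on uniformly rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Fefferman showed that a singular integral on $\mathbb R^n$, $n\ge2$, stays bounded when its kernel is multiplied by an arbitrary bounded radial function. We prove this for odd kernels on every $n$-dimensional uniformly rectifiable set in $\mathbb R^d$ with $d<2n$, and we show that it fails on Lipschitz graphs when $d>2n$. We also characterize uniform rectifiability by a Carleson condition on the radial derivative of the density. This characterization is valid exactly when $d<2n$.

## 1. Introduction

The purpose of this paper is to decide when two classical extensions of Calderón–Zygmund theory can be made at the same time.

In the first, the kernel is smooth and the underlying set is rough. It begins with the theorems of Calderón [1] and of Coifman, McIntosh and Meyer [5] on Lipschitz curves, and leads to David's theorem that smooth odd kernels define bounded operators on uniformly rectifiable sets. The books [7] and [8] describe this development.

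In the second, the set is flat and the kernel is rough. R. Fefferman [12] found that on $\mathbb R^n$, $n\ge 2$, a smooth homogeneous Calderón–Zygmund kernel can be multiplied by any bounded function of $|x-y|$; see also [9]. The reason is the curvature of spheres, and the proofs rely on translation invariance.

Does Fefferman's theorem hold on rough surfaces? We have not seen this question stated in print, and we know of no earlier answer even for Lipschitz surfaces in $\mathbb R^3$. The closest results are those of Tolsa [17], who treats odd $C^2$ kernels, and of Mas and Tolsa [14], who bound the $\rho$-variation of the truncated integrals for $\rho>2$.

Let $1\le n<d$ be integers. A measure $\mu$ on $\mathbb R^d$ with support $E$ is *Ahlfors regular* if $\mu(B(x,r))\approx r^n$ for all $x\in E$ and $r>0$. Balls are closed. Such a measure is *uniformly rectifiable* if a fixed proportion of the mass of each of these balls lies in a Lipschitz image of an $n$-dimensional ball of radius $r$, with a fixed Lipschitz constant. Bounded sets are included by adding a distant $n$-plane to them.

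Let $K$ be an odd function on $\mathbb R^d\setminus\{0\}$ with $|\nabla^jK(z)|\le C_j|z|^{-n-j}$ for all $j\ge0$. For a bounded Borel function $h$, put

$$T_{h,r}f(x)=\int_{|x-y|>r}h(|x-y|)K(x-y)f(y)\,d\mu(y),\qquad T_h^*f=\sup_{r>0}|T_{h,r}f|.$$

**Theorem 1.1.** *Let $d<2n$ and let $\mu$ be uniformly rectifiable. Then, for $1<p<\infty$,*

$$\|T_h^*f\|_{L^p(\mu)}\lesssim \sup|h|\cdot\|f\|_{L^p(\mu)}.$$

*The constant depends only on $p,n,d$ and the constants of $K$ and $\mu$.*

This covers all uniformly rectifiable hypersurfaces of dimension at least two. For example, the kernels $e^{i\omega|x-y|}K(x-y)$ define operators bounded uniformly in $\omega\in\mathbb R$.

The same method controls integrals over spheres. Put $A_rf(x)=r^{-n}\int_{B(x,r)}f\,d\mu$, so that $A_r1$ is the density ratio of $\mu$.

**Theorem 1.2.** *Let $d<2n$, let $\mu$ be uniformly rectifiable, and let $U_r$ be either $T_{1,r}$ or $A_r$. If $f\in L^2(\mu)$, then $r\mapsto U_rf(x)$ is locally absolutely continuous on $(0,\infty)$ for $\mu$-a.e. $x$, and*

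$$\int\!\!\int_0^\infty|r\partial_rU_rf(x)|^2\,\frac{dr}r\,d\mu(x)\lesssim\|f\|_{L^2(\mu)}^2. \tag{1}$$

*Moreover, when $d<2n$, an Ahlfors regular measure is uniformly rectifiable if and only if $A_r1(x)$ is locally absolutely continuous in $r$ for $\mu$-a.e. $x$ and*

$$\int_{B(x_0,R)}\int_0^R|r\partial_rA_r1(x)|^2\,\frac{dr}r\,d\mu(x)\lesssim R^n\qquad(x_0\in E,\ R>0). \tag{2}$$

Chousionis, Garnett, Le and Tolsa [2, Theorem 1.1] proved that an Ahlfors regular measure is uniformly rectifiable if and only if (2) holds with $A_r1-A_{2r}1$ in place of $r\partial_rA_r1$. Theorem 1.2 replaces their difference by a derivative. It also shows that the total variations of $T_{1,r}f$ over the dyadic intervals of $r$ belong to $L^2(\mu;\ell^2)$. For smooth kernels and $d<2n$, this strengthens the short variation estimate of [14].

The results of [2], [14] and [17] hold in every codimension. Ours do not.

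**Theorem 1.3.** *Let $K(z)=z_1/|z|^{n+1}$.*

*(a) If $d\ge2n$, then (2) fails for some uniformly rectifiable measure.*

*(b) If $d>2n$ and $h(r)=e^{2\pi ir^2}$, there is an $n$-dimensional Lipschitz graph on which $T_{h,1/2}$ is unbounded in $L^p$ for every $1<p<\infty$.*

*(c) If $n\in\{1,2\}$ and $d=2n$, there are a Lipschitz graph and a bounded $h$ for which $T_{h,1/2}$ is unbounded in $L^2$.*

Thus the range of dimensions in Theorem 1.2 is exact. For Theorem 1.1 we leave only the borderline case $d=2n\ge6$ undecided.

The condition $n>d/2$ is the threshold in Falconer's distance problem [11], and this explains the strategy. We expand $h$ into pieces of frequency $\lambda$ relative to each dyadic scale. At one scale, the estimates of Wolff [18], Erdoğan [10] and Liu [13] gain a power of $\lambda$. The difficulty is to sum over all scales without losing this gain, since the usual comparison of $\mu$ with a flat measure costs a positive power of $\lambda$.

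We avoid that cost by integrating by parts along an approximating plane. Only derivatives of $\mu$ parallel to the plane then appear. The plane chosen at scale $1$ can still be used at scale $1/\lambda$, with a loss of only $\log\lambda$ in the Carleson estimates.

Playing logarithmic losses against power decay in a frequency expansion is a known device. Muscalu [16] uses it for Calderón's commutator, where the logarithm comes from a Calderón–Zygmund decomposition, as it does in our passage from $L^2$ to $L^p$. Our comparisons with flat measures use the $\alpha$-numbers and the ideas of [17]. The martingale decompositions follow the usual proofs of $T(1)$ theorems [3], [4].

## 2. Reduction to a single frequency model

Until Section 7 we assume that $d<2n$ and that $\mu$ is uniformly rectifiable. Lebesgue norms refer to $\mu$ unless stated otherwise, and $M$ is the Hardy–Littlewood maximal operator of $\mu$. We fix $\varepsilon=1/20$, and $\lambda$ ranges over $1,2,4,\dots$. For functions $\psi$ on $\mathbb R$ and $t$ on $\mathbb R^d$ we write

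$$\psi_\lambda(r)=\lambda\psi(\lambda r),\qquad t_{(k)}(z)=2^{-kn}t(2^{-k}z).$$

**Definition 2.1.** A *family of frequency $1$* is a set of smooth functions supported in $B(0,4)$, with uniform bounds on each derivative. For $\lambda\ge2$, a *family of frequency $\lambda$* is a set of functions

$$t(z)=a(z)\,(G*\psi_\lambda)(|z|),\qquad \|G\|_{L^2(\mathbb R)}\lesssim1,$$

in which only $G$ varies. Here $a$ is smooth and supported in $\{1/4\le|z|\le4\}$, and $\psi\in C_c^\infty(-1,1)$ has integral zero.

A family is *admissible* if its members have integral zero over every $n$-dimensional linear subspace and, when $\lambda\ge2$, also $\int r\psi(r)\,dr=\int r^2\psi(r)\,dr=0$.

Implicit constants may depend on the bounds for $G$ and for the derivatives of $a$ and $\psi$ (of $t$, if $\lambda=1$), but not on $\lambda$. For each $k\in\mathbb Z$ let $\mathcal F_k$ be an admissible family of frequency $\lambda$, with bounds uniform in $k$. Set

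$$\Theta_kf=\sup_{t\in\mathcal F_k}|t_{(k)}*(f\mu)|.$$

**Theorem 2.2.** *One has $\sum_k\|\Theta_kf\|_2^2\lesssim\lambda^{-2\varepsilon}\|f\|_2^2$.*

**Theorem 2.3.** *Suppose that $t^k\in\mathcal F_k$ is odd and that $|\nabla^jt^k|\lesssim\lambda^j$ for $j=0,1,2$. Let $T_kf=t^k_{(k)}*(f\mu)$. Then, uniformly over finite sets $J\subset\mathbb Z$,*

$$\Big\|\sum_{k\in J}T_kf\Big\|_2\lesssim\lambda^{-\varepsilon}\log(2\lambda)\,\|f\|_2.$$

We now deduce Theorems 1.1 and 1.2 from these two statements. Fix an even $\varphi\in C_c^\infty(-1/16,1/16)$ with $\int\varphi=1$ and $\int r^2\varphi=0$, and let $\psi=\varphi-\varphi_{1/2}$. The moments of $\psi$ of orders $0,1,2$ vanish, and

$$G=G*\varphi+\sum_{\lambda\ge2}G*\psi_\lambda. \tag{3}$$

The partial sums are $G*\varphi_\lambda$. They converge uniformly if $G\in C_c(\mathbb R)$, and boundedly almost everywhere if $G$ is bounded.

**Proof of Theorem 1.2.** Let $g\in C_c^\infty(1,3)$ with $\|g\|_{L^2(\mathbb R)}\le1$. The distributional derivative of $r\mapsto U_{2^kr}f(x)$, tested against $g$, equals $\kappa_{(k)}*(f\mu)(x)$ for a kernel $\kappa$ that we now describe.

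If $U_r=T_{1,r}$, then $\kappa(z)=-2^{kn}K(2^kz)g(|z|)$. Insert a radial cutoff equal to $1$ on $\{1\le|z|\le3\}$ and apply (3) to $g$. All the resulting terms are odd.

If $U_r=A_r$, then $\kappa(z)=\Phi(|z|)$, where

$$\Phi(r)=g(r)r^{-n}-n\int_r^\infty g(u)u^{-n-1}\,du.$$

This function equals a constant of size $O(1)$ on $[0,1]$ and vanishes for $r\ge3$. It has $L^2$ norm $O(1)$, and $\int_0^\infty\Phi(r)r^{n-1}dr=0$. Take a smooth $\chi$ with $\chi=0$ for $r\le3/4$ and $\chi=1$ for $r\ge1$, and put $G=r^{n-1}\chi\Phi$. Then

$$\Phi=\big[(1-\chi)\Phi+r^{1-n}(G*\varphi)\big]+\sum_{\lambda\ge2}r^{1-n}(G*\psi_\lambda).$$

The bracket and each term of the series have integral zero against $r^{n-1}dr$.

In both cases $\kappa$ is a uniformly convergent sum of members of admissible families $\mathcal F_{k,\lambda}$ that do not depend on $g$. Taking the supremum over $g$ gives, for the distributional derivative,

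$$\|\partial_r[U_{2^kr}f(x)]\|_{L^2((1,3),dr)}\le\sum_\lambda\Theta_{k,\lambda}f(x).$$

By Theorem 2.2, the right side has norm $\lesssim\|f\|_2$ in $L^2(\mu;\ell^2)$. Since $U_rf(x)$ is right continuous in $r$, we obtain the absolute continuity and (1).

Taking $f=1_{B(x_0,2R)}$ gives (2). The converse follows from the theorem of [2] quoted above, because

$$|A_r1-A_{2r}1|^2\le\int_r^{2r}|u\partial_uA_u1|^2\,\frac{du}u.\qquad\blacksquare$$

**Proof of Theorem 1.1.** We may assume that $\sup|h|\le1$ and that $f$ is bounded with bounded support. A radial partition of unity gives $K=\sum_ka^k_{(k)}$, where the $a^k$ are odd, uniformly smooth and supported in $\{1/2\le|z|\le2\}$. Apply (3) to $h(2^kr)1_{[1/2,2]}(r)$ and multiply by $a^k$. For each $\lambda$ this produces operators $T_{k,\lambda}$ as in Theorem 2.3.

By Theorem 1.2, for $\mu$-a.e. $x$ the image of $\mu$ under $y\mapsto|x-y|$ is absolutely continuous. Hence (3) may be integrated term by term. Sharp and smooth truncations differ by $O(Mf)$, so

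$$T_h^*f\lesssim Mf+\sum_\lambda\sup_{k\le k'}\Big|\sum_{j=k}^{k'}T_{j,\lambda}f\Big|\qquad\mu\text{-a.e.}$$

Fix $\lambda=2^l$ and a finite set $J$. Put $T_j=T_{j,\lambda}$ for $j\in J$ and $T_j=0$ otherwise. Write $T$, $T_{\ge k}$ and $T_{<k}$ for the sums over all $j$, over $j\ge k$ and over $j<k$. It suffices to bound $\sup_k|T_{\ge k}f|$ in $L^p$ by $C\lambda^{-c}\|f\|_p$, where $c=c(p)>0$ and $C$ does not depend on $J$.

For $y,y'\in E$, the Hörmander integral of the kernel of $T$ is at most a constant times

$$\sum_{2^k\gtrsim|y-y'|}\min(1,\lambda2^{-k}|y-y'|)\lesssim\log(2\lambda).$$

By Theorem 2.3 and the Calderón–Zygmund decomposition [6], $T$ has weak type $(1,1)$ with constant $O(\log2\lambda)$. Interpolation and antisymmetry give $\|T\|_{p\to p}\lesssim\lambda^{-c}$ for $1<p<\infty$, and the same holds for $T_{<k}$. The operator $Nf=\sup_j|T_jf|$ obeys such a bound too, by Theorem 2.2 and the inequality $Nf\lesssim Mf$.

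Let $x\in E$ and $B=B(x,2^{k-2l})$. The gradient bounds show that $T_{\ge k}f$ oscillates by $O(\lambda^{-1}Mf(x))$ on $B$. On this ball,

$$T_{\ge k}f=Tf-\sum_{k-2l\le j<k}T_jf-T_{<k-2l}(f1_{3B}).$$

Averaging over $B$, we find for $1<q<p$ that

$$\sup_k|T_{\ge k}f|\lesssim\lambda^{-1}Mf+M(Tf)+l\,M(Nf)+\lambda^{-c(q)}M(|f|^q)^{1/q}.$$

Each term on the right has the required bound. $\blacksquare$

## 3. Proof of Theorem 2.2

We use David's dyadic cubes [7, Appendix 1]. These are nested partitions $\mathcal D_k$ of $E$ such that each $Q\in\mathcal D_k$ has $\operatorname{diam}Q\le2^k$ and $\mu(Q)\approx2^{kn}$. They have small boundaries: for some $\eta\in(0,1]$ and all $0<\rho\le1$, the points within $\rho2^k$ of both $Q$ and $E\setminus Q$ have measure $\lesssim\rho^\eta\mu(Q)$.

Choose $x_Q\in Q$ and put $B_Q=B(x_Q,20\cdot2^k)$. Let $f_Q$ be the average of $f$ over $Q$, let $\mathbb E_kf=\sum_{Q\in\mathcal D_k}f_Q1_Q$, and let $D_k=\mathbb E_{k-1}-\mathbb E_k$. Then $f=\sum_iD_if$ orthogonally, and $\mathbb E_kf=\sum_{i>k}D_if$.

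We need two lemmas, whose proofs are in the appendices. The first says that a single plane can be used across $m$ scales with a loss linear in $m$.

**Lemma 3.1.** *There are $n$-dimensional linear subspaces $V_Q$, measures $\tau_Q=c_Q\mathcal H^n|_{V_Q}$ with $c_Q\approx1$, and functions $\gamma_{k,m}\ge0$ on $E$, nondecreasing in $m\ge0$, with the following properties. If $Q\in\mathcal D_k$, $x\in E\cap B_Q$, and $\phi$ is Lipschitz and supported in $B(x,20\cdot2^{k-m})$, then*

$$\Big|\int\phi\,d\mu-\int\phi(x+z)\,d\tau_Q(z)\Big|\lesssim2^{(k-m)(n+1)}\operatorname{Lip}(\phi)\,\gamma_{k,m}(x). \tag{4}$$

*For every $R\in\mathcal D_{k_0}$,*

$$\sum_{k\le k_0}\ \sum_{Q\in\mathcal D_k,\,Q\subset R}\int_{B_Q}\gamma_{k,m}^2\,d\mu\lesssim(m+1)^2\mu(R). \tag{5}$$

The second is the only place where $d<2n$ is used. Put $s=(d-n)/2+\varepsilon$, and let $H^{-s}$ be the usual Sobolev space on $\mathbb R^d$.

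**Lemma 3.2.** *For every family $\mathcal F$ of frequency $\lambda$, admissible or not, and every $Q\in\mathcal D_0$,*

$$\Big\|\sup_{t\in\mathcal F}|t*F|\Big\|_{L^2(Q)}\lesssim\min\big(\lambda^{-\varepsilon}\|F\|_{H^{-s}},\ \lambda^{1-\varepsilon}\|F\|_{H^{-s-1}}\big).$$

To estimate these norms, fix $\omega\in C_c^\infty(\mathbb R^d)$ supported in $B(0,1)$ with integral $1$, and put $\omega_m=2^{md}\omega(2^m\cdot)$. By Plancherel's theorem, for $\sigma>0$,

$$\|F\|_{H^{-\sigma}}^2\lesssim\sum_{m\ge0}2^{-2m\sigma}\|\omega_m*F\|_{L^2(\mathbb R^d)}^2. \tag{6}$$

Cauchy–Schwarz gives $\|\omega_m*(f\mu)\|_{L^2(\mathbb R^d)}\lesssim2^{m(d-n)/2}\|f\|_2$, so $\|f\mu\|_{H^{-s}}\lesssim\|f\|_2$. If $f$ has mean zero on every cube of $\mathcal D_i$, where $i\le0$, the smoothness of $\omega$ contributes an extra factor $\min(1,2^{m+i})$. In that case $\|f\mu\|_{H^{-s}}\lesssim2^{\varepsilon i}\|f\|_2$.

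When computing $\Theta_0f$ on $Q\in\mathcal D_0$, we may restrict $f$ to the cubes of $\mathcal D_0$ that meet $B(x_Q,5)$. Lemma 3.2 and rescaling therefore give

$$\|\Theta_kf\|_{L^2(Q)}\lesssim\lambda^{-\varepsilon}\|f\|_{L^2(B_Q)}\qquad(Q\in\mathcal D_k), \tag{7}$$

$$\|\Theta_kD_if\|_2\lesssim\lambda^{-\varepsilon}2^{-\varepsilon(k-i)}\|D_if\|_2\qquad(i\le k). \tag{8}$$

Neither estimate uses admissibility. On each $Q\in\mathcal D_k$ we now split

$$\Theta_kf\le\sum_{i\le k}\Theta_kD_if+\Theta_k(\mathbb E_kf-f_Q)+|f_Q|\,\Theta_k1=:I+II+III.$$

### Estimates for I and II

The bound for $I$ follows from (8) and Young's inequality in $\ell^2$.

For $II$, put $O_k(u)^2=\sum_{Q\in\mathcal D_k}\int_{B_Q}|u-u_Q|^2d\mu$. Then

$$O_k(u)^2\lesssim2^{-kn}\iint_{|x-y|\le21\cdot2^k}|u(x)-u(y)|^2\,d\mu(x)\,d\mu(y).$$

If $u=D_if$ with $i>k$, only pairs in different cubes of $\mathcal D_{i-1}$ contribute. Since $u$ is constant on these cubes, the small boundary property gives $O_k(D_if)\lesssim2^{-\eta(i-k)/2}\|D_if\|_2$. Consequently

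$$\sum_kO_k(\mathbb E_{k+m}f)^2\lesssim2^{-\eta m}\|f\|_2^2\qquad(m\ge0). \tag{9}$$

The case $m=0$, together with (7), takes care of $II$.

### Estimates for III

By the Carleson embedding theorem, it suffices to prove

$$\sum_{k\le k_0}\|\Theta_k1\|_{L^2(R)}^2\lesssim\lambda^{-2\varepsilon}\mu(R)\qquad(R\in\mathcal D_{k_0}). \tag{10}$$

In view of (5), this follows from the claim that, for $Q\in\mathcal D_k$,

$$\|\Theta_k1\|_{L^2(Q)}\lesssim\lambda^{-\varepsilon}\Gamma_Q,\qquad\text{where}\quad\Gamma_Q^2=\sum_{m\ge0}2^{-2\varepsilon m}\int_{B_Q}\gamma_{k,m}^2\,d\mu. \tag{11}$$

Rescale so that $k=0$. For $\lambda=1$, (11) is immediate from (4) and admissibility. Suppose then that $\lambda\ge2$. Let $\Pi$ be the orthogonal projection onto $V=V_Q$. Let $\chi$ be smooth away from $0$ and homogeneous of degree zero, with $\chi=1$ where $|\Pi z|\ge|z|/2$ and $\chi=0$ where $|\Pi z|\le|z|/4$.

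Consider first the kernels $(1-\chi)t$. They contribute nothing unless there are $x\in Q$ and $y\in E$ with $|x-y|\le4$ and $\operatorname{dist}(x-y,V)>1/5$. If such points exist, the function $(1/20-|\cdot-y|)_+$ vanishes on $x'+V$ for every $x'\in E\cap B(x,1/20)$. By (4), $\gamma_{0,0}(x')\gtrsim1$ for all these $x'$. Thus $\Gamma_Q\gtrsim1$, and (7) gives the desired bound.

Next write $\chi t=a_0(z)G_0(|z|)$, where $a_0=\chi a$ and $G_0=G*\psi_\lambda$. The moment conditions imply that the first two primitives $\psi^1,\psi^2$ of $\psi$ are compactly supported and have integral zero. Put $G_j=G*(\psi^j)_\lambda$, so that $G_j'=\lambda G_{j-1}$.

The vector field $W(z)=|z|\,\Pi z/|\Pi z|^2$ takes values in $V$ and satisfies $W\cdot\nabla|z|=1$. Put $a_{j+1}=\operatorname{div}(a_jW)$. With every $G_j$ evaluated at $|z|$, the product rule gives

$$\chi t=\lambda^{-1}\operatorname{div}(a_0G_1W)-\lambda^{-2}\operatorname{div}(a_1G_2W)+\lambda^{-2}a_2G_2. \tag{12}$$

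Since $\chi t=t$ on $V$, the left side has integral zero over $V$. So do the two divergences, and hence so does the last term. That term has Lipschitz constant $O(\lambda^{-1/2})$, because $\|G_2\|_\infty+\|G_2'\|_\infty\lesssim\lambda^{3/2}$. By (4), it contributes $O(\lambda^{-1/2}\gamma_{0,0})$ pointwise.

The two divergence terms in (12) are finite sums of terms $\lambda^{-1}\partial_v\tilde t$, where $v\in V$ is a unit vector and $\tilde t$ ranges over a family of frequency $\lambda$. Take a smooth $\zeta$ equal to $1$ on $B(x_Q,6)$ and supported in $B(x_Q,7)$. On $Q$ we have $(\partial_v\tilde t)*\mu=\tilde t*F$, where $F=\zeta\,\partial_v\mu$. By Lemma 3.2, it remains to show that

$$\|F\|_{H^{-s-1}}\lesssim\Gamma_Q. \tag{13}$$

We have $\omega_m*F(w)=-\int\partial_v[\zeta\,\omega_m(w-\cdot)]\,d\mu$. The integrand is supported in $B(w,2^{-m})$ and has Lipschitz constant $O(2^{m(d+2)})$. It has integral zero over every translate of $V$. If its integral against $\mu$ is not zero, then $E\cap B(w,2^{1-m})$ lies in $B_Q$ and has measure $\gtrsim2^{-mn}$. Averaging (4) over this set yields

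$$|\omega_m*F(w)|^2\lesssim2^{2m(d-n+1)}\,2^{mn}\int_{B(w,2^{1-m})\cap B_Q}\gamma_{0,m}^2\,d\mu.$$

Integration in $w$ gives

$$\|\omega_m*F\|_{L^2(\mathbb R^d)}^2\lesssim2^{m(d-n+2)}\int_{B_Q}\gamma_{0,m}^2\,d\mu.$$

Since $2(s+1)=d-n+2+2\varepsilon$, estimate (6) gives (13). $\blacksquare$

## 4. Proof of Theorem 2.3

Write $\langle f,g\rangle=\int fg\,d\mu$, so that each $T_k$ is antisymmetric. We may assume that $f$ and $g$ have norm one and only finitely many nonzero martingale differences. Divide the pairs $(D_if,D_jg)$ into three classes: those with $i,j\le k$, those with $i>k$ and $i\ge j$, and those with $j>k$ and $j>i$. This gives

$$\begin{aligned}\langle T_kf,g\rangle={}&\sum_{i,j\le k}\langle T_kD_if,D_jg\rangle\\&+\sum_j\langle T_k\mathbb E_{\max(k,j-1)}f,D_jg\rangle-\sum_j\langle T_k\mathbb E_{\max(k,j)}g,D_jf\rangle.\end{aligned}$$

By (8) and antisymmetry, each term of the first sum is at most a constant times

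$$\lambda^{-\varepsilon}2^{-\varepsilon(k-i)/2}2^{-\varepsilon(k-j)/2}\|D_if\|_2\|D_jg\|_2.$$

Summing over $i,j,k$ gives $O(\lambda^{-\varepsilon})$.

For the other two sums, fix $m=j-k$. Let $u_k=\mathbb E_kf$ if $m\le0$. If $m\ge1$, let $u_k=\mathbb E_{k+m-1}f$ for all $k$, or $u_k=\mathbb E_{k+m}f$ for all $k$. We claim that, for some $c>0$,

$$\Big(\sum_k\|D_{k+m}T_ku_k\|_2^2\Big)^{1/2}\lesssim\min(\lambda^{-\varepsilon},\lambda^22^{-c|m|}). \tag{14}$$

The sum of the right side over $m$ is $O(\lambda^{-\varepsilon}\log2\lambda)$. So (14), applied to $f$ and to $g$, proves the theorem by Cauchy–Schwarz.

On each $Q\in\mathcal D_k$, split

$$T_ku_k=T_k\big(u_k-(u_k)_Q\big)+u_kT_k1=:I_k+II_k.$$

### Estimates for I

By (7) and (9),

$$\sum_k\|I_k\|_2^2\lesssim\lambda^{-2\varepsilon}2^{-\eta\max(m,0)}.$$

This is enough when $m\ge1$. When $m\le0$, we also use that $I_k$ is Lipschitz on $Q$, with constant $\lesssim\lambda2^{-k(n+1)}\int_{B_Q}|u_k-(u_k)_Q|\,d\mu$. Hence $\|D_{k+m}I_k\|_2\lesssim\lambda2^mO_k(u_k)$, and (9) gives the second bound in (14).

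### Estimates for II when $m\le0$

Put $q=-m$. Here $D_{k-q}II_k=u_kD_{k-q}T_k1$. The first bound in (14) follows from (10) and the Carleson embedding theorem. The second follows in the same way from (5) and the estimate

$$\|D_{k-q}T_k1\|_{L^2(Q)}\lesssim\lambda^22^{-q}\|\gamma_{k,q}\|_{L^2(Q)}\qquad(Q\in\mathcal D_k). \tag{15}$$

To prove (15), rescale so that $k=0$ and write $t=t^0$. Let $x,x'$ belong to a cube $P\in\mathcal D_{-q}$ inside $Q$. The function $t(x-\cdot)-t(x'-\cdot)$ has Lipschitz constant $O(\lambda^22^{-q})$. The function $w\mapsto\int t(w-z)\,d\tau_Q(z)$ vanishes on $V_Q$ and has Lipschitz constant $O(\lambda)$. Thus (4) gives

$$|T_01(x)-T_01(x')|\lesssim\lambda^22^{-q}\gamma_{0,0}(x)+\lambda\operatorname{dist}(x'-x,V_Q).$$

Now apply (4) at scale $2^{-q}$ to the function $\operatorname{dist}(\cdot-x,V_Q)\,(2-2^q|\cdot-x|)_+$. It shows that the average of $\operatorname{dist}(x'-x,V_Q)$ over $x'\in P$ is $O(2^{-q}\gamma_{0,q}(x))$. Therefore

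$$|T_01(x)-(T_01)_P|\lesssim\lambda^22^{-q}\gamma_{0,q}(x),$$

which implies (15).

### Estimates for II when $m\ge1$

Put $q=m-1$. On each $R\in\mathcal D_{k+q}$, the function $u_k$ equals the average of $f$ over $R$ or over its parent. Hence

$$\|D_{k+m}II_k\|_2\le\|u_k\,\mathbb E_{k+q}T_k1\|_2.$$

Again (10) and the Carleson embedding theorem give the first bound in (14). The second follows from (5) and the estimate

$$\mu(R)^{1/2}|(T_k1)_R|\lesssim\lambda2^{-\eta q/8}\|\gamma_{k+q,q}\|_{L^2(B_R)}. \tag{16}$$

To prove (16), rescale so that $R\in\mathcal D_0$ and $k=-q$. Write $\gamma=\gamma_{0,q}$ and $\kappa=t^k_{(k)}$. By (4), $|T_k1|\lesssim\lambda\gamma$ on $E\cap B_R$.

Let $\rho=2^{-q/4}$. Choose a smooth $\zeta$ with $0\le\zeta\le1$ that equals $1$ on $R$, is supported within $\rho$ of $R$, and satisfies $|\nabla^j\zeta|\lesssim\rho^{-j}$. By the small boundary property,

$$\Big|\int(\zeta-1_R)T_k1\,d\mu\Big|\lesssim\lambda\rho^{\eta/2}\|\gamma\|_{L^2(B_R)}.$$

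Since $\kappa$ is odd,

$$2\int\zeta\,T_k1\,d\mu=\iint\kappa(x-y)\big(\zeta(x)-\zeta(y)\big)\,d\mu(y)\,d\mu(x).$$

Only $x\in B(x_R,6)$ contribute. As a function of $y$, the integrand is supported in $B(x,4\cdot2^{-q})$ and has Lipschitz constant $O(\lambda2^{qn}\rho^{-1})$. By (4), the inner integral equals $\Psi(x)+O(\lambda2^{-q}\rho^{-1}\gamma(x))$, where

$$\Psi(x)=\int\kappa(-z)\big(\zeta(x)-\zeta(x+z)\big)\,d\tau_R(z).$$

The function $\Psi$ is supported in $B(x_R,6)$ and has Lipschitz constant $O(2^{-q}\rho^{-2})$. By Fubini's theorem, it has integral zero over every translate of $V_R$. Applying (4) once more, now at scale $1$, we get

$$\Big|\int\Psi\,d\mu\Big|\lesssim2^{-q/2}\inf_R\gamma.$$

Adding the three errors proves (16), and with it Theorem 2.3. $\blacksquare$

## 5. Appendix 1: Logarithmic estimates for the approximating planes

Here we prove Lemma 3.1. For a ball $B=B(x,r)$, define

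$$d_B(\nu,\nu')=r^{-n-1}\sup\Big\{\Big|\int\phi\,d(\nu-\nu')\Big|:\ \operatorname{Lip}(\phi)\le1,\ \operatorname{supp}\phi\subset B\Big\}.$$

Let $\alpha(x,r)$ be the infimum of $d_B(\mu,c\mathcal H^n|_L)$ over $c\ge0$ and affine $n$-planes $L$. We have $\alpha(x,r)\lesssim\alpha(x',r')$ whenever $B(x,r)\subset B(x',r')$ and $r\approx r'$. With this remark, Tolsa's theorem [17, Theorem 1.2] says that a uniformly rectifiable measure satisfies

$$\sum_{i\le k}\int_{B(x_0,2^k)}\alpha(x,2^i)^2\,d\mu(x)\lesssim2^{kn}\qquad(x_0\in E,\ k\in\mathbb Z). \tag{17}$$

Put $\alpha_i(x)=\alpha(x,2^{i+6})$ and

$$\gamma_{k,m}=\sum_{i\le k}\min(1,2^{i-k+m})\,\alpha_i.$$

The coefficients sum to $m+2$. Thus (5) follows from (17), Young's inequality and the bounded overlap of the balls $B_Q$ in each generation.

It remains to prove (4); compare [17, Section 3]. Every ball $B=B(x,r)$ centered on $E$ has a *good* flat measure $\sigma=c\mathcal H^n|_L$, meaning that

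$$c\approx1,\qquad\operatorname{dist}(x,L)\le r/2,\qquad d_B(\mu,\sigma)\lesssim\alpha(x,r).$$

If $\alpha(x,r)$ is below a small constant, a minimizer is good, as one sees by testing against $(r/2-|\cdot-x|)_+$ and $(r-|\cdot-x|)_+$. Otherwise any plane through $x$ will do, with $c=1$.

For $Q\in\mathcal D_k$, choose a good measure $\sigma_Q$ for $2B_Q$, and let $\tau_Q$ be its translate through the origin. Fix $x\in E\cap B_Q$ and put $B_i=B(x,20\cdot2^i)$. Let $\sigma_k=\sigma_Q$, and for $i<k$ let $\sigma_i$ be good for $B_i$. Then

$$d_{B_i}(\mu,\sigma_i)\lesssim\alpha_i(x)\qquad(i\le k).$$

Let $L_i$ be the plane of $\sigma_i$, and put $\delta_i=\operatorname{dist}(x,L_i)\lesssim2^i$. Let $p$ be the point of $L_{i-1}$ nearest to $x$, and test $\sigma_{i-1}-\sigma_i$ against

$$\phi(z)=\operatorname{dist}(z,L_i)\,(1-2^{-i}|z-p|)_+.$$

This function is supported in $B_{i-1}$, has Lipschitz constant $O(1)$ and vanishes on $L_i$. The distance to $L_i$ is convex and $\sigma_{i-1}$ is symmetric about $p$, so $\int\phi\,d\sigma_{i-1}\gtrsim2^{in}\operatorname{dist}(p,L_i)$. It follows that $\delta_i\le\delta_{i-1}+C2^i\alpha_i(x)$. Iterating, we obtain

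$$2^{-i}\delta_i\lesssim b_i:=\sum_{j\le i}2^{j-i}\alpha_j(x).$$

Let $\sigma_i'$ be the translate of $\sigma_i$ through $x$. Then $d_{B_i}(\mu,\sigma_i')\lesssim b_i$. By dilation invariance, $d_{B_j}(\sigma'_{i-1},\sigma'_i)$ does not depend on $j$, and the choice $j=i-1$ shows that it is $O(b_{i-1}+b_i)$. The triangle inequality now gives

$$d_{B_{k-m}}(\mu,\sigma_k')\lesssim\sum_{i=k-m}^kb_i\lesssim\gamma_{k,m}(x).$$

This is (4). $\blacksquare$

## 6. Appendix 2: Decay estimates at a single scale

Here we prove Lemma 3.2. We use the following theorem of Wolff [18] and Erdoğan [10]; see [15, Chapters 15 and 16].

**Theorem 6.1.** *Let $d/2<b<d$ and $\beta<(d+2b-2)/4$. For every positive measure $\nu$ supported in a unit ball of $\mathbb R^d$ and every $\rho\ge1$,*

$$\int_{S^{d-1}}|\widehat\nu(\rho\theta)|^2\,d\theta\le C(d,b,\beta)\,\rho^{-\beta}\iint|x-y|^{-b}\,d\nu(x)\,d\nu(y).$$

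Put $s'=s+\varepsilon$. Since $d\le2n-1$,

$$2s'=d-n+\tfrac15<\frac{d+2n-2}4.$$

Choose $b<n$ close to $n$, and let $\nu=\mu|_Q$. By Schur's test, the $b$-energy of $|f|\nu$ is $\lesssim\|f\|_{L^2(Q)}^2$. Splitting $f$ into nonnegative parts, we conclude that

$$\int_{S^{d-1}}|\widehat{f\nu}(\rho\theta)|^2\,d\theta\lesssim(1+\rho)^{-2s'}\|f\|_{L^2(Q)}^2\qquad(\rho>0). \tag{18}$$

The next step is due to Liu [13]. For a Schwartz function $F$, Plancherel's theorem applied to the radial part of $F(x+\cdot)$ gives

$$\int_0^\infty\Big|\int_{S^{d-1}}F(x-r\theta)\,d\theta\Big|^2r^{d-1}dr=\int_0^\infty\Big|\int_{S^{d-1}}\widehat F(\rho\theta)e^{2\pi i\rho x\cdot\theta}\,d\theta\Big|^2\rho^{d-1}d\rho.$$

By the dual form of (18), the integral of this quantity against $d\nu(x)$ is $\lesssim\|F\|_{H^{-s'}}^2$.

To insert an amplitude $a$ as in Definition 2.1, write $a(x-y)=\int\widehat a(\xi)e^{2\pi i\xi\cdot(x-y)}d\xi$. Modulation by $\xi$ has norm $O((1+|\xi|)^{s'})$ on $H^{-s'}$, and $\widehat a$ decays rapidly. Cauchy–Schwarz in $r\in[1/4,4]$ therefore gives

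$$\Big\|\sup_g\big|\big(a\,g(|\cdot|)\big)*F\big|\Big\|_{L^2(Q)}\lesssim\|F\|_{H^{-s'}}, \tag{19}$$

where the supremum is over smooth $g$ with $\|g\|_{L^2(\mathbb R)}\le1$. By approximation and Fatou's lemma, (19) holds for every $F\in H^{-s'}$.

Let $\lambda\ge2$ and $t=a\,(G*\psi_\lambda)(|\cdot|)$. Let $\psi^1$ be the compactly supported primitive of $\psi$, and put $G_1=G*(\psi^1)_\lambda$ and $W=z/|z|$. Then

$$t=\lambda^{-1}\operatorname{div}(aG_1W)-\lambda^{-1}\operatorname{div}(aW)\,G_1.$$

Hence (19) bounds the left side in Lemma 3.2 both by $\|F\|_{H^{-s'}}$ and by $\lambda^{-1}\|F\|_{H^{1-s'}}$. Use the first bound for the frequencies of $F$ above $\lambda$ and the second for the rest. The result is $\lambda^{-\varepsilon}\|F\|_{H^{-s}}$.

For the other estimate, write $F=F_0+\sum_{i=1}^d\partial_iF_i$ with $\|F_i\|_{H^{-s}}\lesssim\|F\|_{H^{-s-1}}$ for $0\le i\le d$. Each $\lambda^{-1}\partial_it$ is a sum of members of two families of frequency $\lambda$, so the estimate just proved applies.

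Finally, when $\lambda=1$, both bounds follow from $|t*F|\le\|t\|_{H^{s+1}}\|F\|_{H^{-s-1}}$. $\blacksquare$

## 7. Counterexamples

We finish with the proof of Theorem 1.3. Like Falconer's example [11], ours use the fact that squared distances in a lattice are integers. To keep the set rectifiable, we attach to each lattice point a disc perpendicular to the lattice. For $Z\subset\mathbb Z^n$ and a $1$-Lipschitz map $w:Z\to\mathbb R^{d-2n}$, let

$$S=\{(m,u,w(m)):\ m\in Z,\ u\in\mathbb R^n,\ |u|\le1/10\}.$$

The map $(m,u,w)\mapsto m+u$ is bi-Lipschitz on $S$. By Lipschitz extension, $S$ lies in a Lipschitz graph over the plane $\{(v,v,0):v\in\mathbb R^n\}$. On $S$, the measure $\mathcal H^n$ is counting measure in $m$ times Lebesgue measure in $u$.

**Proof of (a).** Take $Z=\mathbb Z^n$, $w=0$ and $\mu=\mathcal H^n|_S$. This measure is Ahlfors regular and lies on a Lipschitz graph, so it is uniformly rectifiable.

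All squared distances in $S$ belong to $\mathbb Z+[0,1/25]$. For $x\in S$, the function $\mu(B(x,r))$ is therefore constant on each interval where $N+1/25<r^2<N+1$, with $N\ge1$ an integer. On these intervals

$$|r\partial_rA_r1|=nA_r1\approx1.$$

The left side of (2) is thus $\gtrsim R^n\log R$ for large $R$. $\blacksquare$

**Proof of (b).** We use one coordinate of $w$ and set the others equal to zero. The idea is to choose $w$ so that $h$ cancels the sign of $K$.

Fix $N\ge2$ and put $L=16^N$. For $\mathbf a,\mathbf b\in\{1,\dots,N\}^n$, define

$$X_{\mathbf a}=4L\mathbf a+\{0,\dots,L-1\}^n,\qquad Y_{\mathbf b}=X_{\mathbf b}+2Le_1,$$

and set

$$w=\tfrac12\,16^{-a_1}\ \text{ on }X_{\mathbf a},\qquad w=\tfrac12\sum_{i=1}^{b_1}16^i\ \text{ on }Y_{\mathbf b}.$$

These blocks are at distance at least $L$ from each other and $0\le w\le L$, so $w$ is $1$-Lipschitz.

Let $x=(m,u,w(m))$ and $y=(m',u',w(m'))$, where $m\in X_{\mathbf a}$ and $m'\in Y_{\mathbf b}$. Since $w(m')$ is an integer,

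$$|x-y|^2\equiv|u-u'|^2+w(m)^2-\tfrac12\sum_{i=1}^{b_1}16^{i-a_1}\pmod 1.$$

The terms with $i>a_1$ contribute integers, and those with $i<a_1$ contribute at most $1/30$ in total. The term with $i=a_1$ contributes $1/2$, and it is present exactly when $a_1\le b_1$. So, modulo $1$, the number $|x-y|^2$ is within $1/20$ of $0$ if $a_1>b_1$, and within $1/20$ of $1/2$ otherwise.

On the other hand, $m_1-m_1'$ is positive exactly when $a_1>b_1$, and $|m_1-m_1'|\approx L(1+|a_1-b_1|)$. Therefore

$$\operatorname{Re}\big[h(|x-y|)K(x-y)\big]\gtrsim L^{-n}\,\frac{1+|a_1-b_1|}{(1+|\mathbf a-\mathbf b|)^{n+1}}.$$

Let $X$ and $Y$ be the parts of $S$ lying over $\bigcup X_{\mathbf a}$ and $\bigcup Y_{\mathbf b}$. Both have measure $\approx L^nN^n$, while

$$\operatorname{Re}\int_XT_{h,1/2}1_Y\,d\mathcal H^n\gtrsim L^nN^n\log N.$$

The operator norm on each $L^p$ is thus $\gtrsim\log N$. Finally, translate the configurations for $N=2,3,\dots$ by lattice vectors, placing them so far apart that $w$ remains $1$-Lipschitz. A single Lipschitz graph then contains all of them. $\blacksquare$

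**Proof of (c).** Take $Z=\mathbb Z^n$ and a Lipschitz graph containing $S$. Suppose that $T_{h,1/2}$ is bounded on $L^2$ for every bounded Borel $h$. By the uniform boundedness principle, its norm is at most $C\sup|h|$.

Let $h(r)=h_N$ for $N\le r^2<N+1$, where only finitely many $h_N$ are nonzero. Test the operator on functions supported in $S$ that depend only on $m$. We obtain convolution on $\mathbb Z^n$ with $h_{|m|^2}\kappa(m)$, where $\kappa(0)=0$ and, for $m\ne0$,

$$\kappa(m)=\iint_{|u|,|u'|\le1/10}K(m,u-u')\,du\,du',\qquad|\kappa(m)|\approx\frac{|m_1|}{|m|^{n+1}}.$$

Put $P_N(\xi)=\sum_{|m|^2=N}\kappa(m)e^{2\pi im\cdot\xi}$. Since the $h_N$ are arbitrary, $\sum_N|P_N(\xi)|\le C$ for every $\xi$. Integrating over the torus gives

$$\sum_N\ \max_{|m|^2=N}|\kappa(m)|<\infty.$$

For $n=1$, this sum dominates a multiple of the harmonic series. For $n=2$, every prime $p\equiv1\pmod4$ equals $m_1^2+m_2^2$ for some integers with $|m_1|\ge|m_2|$. The sum then dominates a multiple of $\sum_{p\equiv1\,(4)}1/p$, which also diverges. In both cases we have a contradiction. $\blacksquare$
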